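\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\newcommand{\car}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A short computation of the $a$-numbers of Suzuki curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $m\geq 1$, the Suzuki curve $S_m$ has $a$-number $1^2+2^2+\cdots+(2^m)^2$, by a theorem of Friedlander, Garton, Malmskog, Pries, and Weir.
Their proof depends on the genus of $S_m$ and on the number of gaps of a semigroup with four generators.
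We give a short proof, starting from the equation of the curve, in which a change of coordinate replaces both of these inputs.
\end{abstract}

\section{Introduction}

Fix an integer $m\geq 1$, and set $q_0=2^m$, $q=2q_0^2$, and $k=\overline{\F}_2$.
The \emph{Suzuki curve} $S_m$ is the smooth projective model of the plane curve
\begin{equation}\label{curve}
z^q+z=y^{q_0}(y^q+y).
\end{equation}
Hansen and Stichtenoth \cite{HS} used it to construct codes, and showed that it has genus $g=q_0(q-1)$ and a single point $P_\infty$ at infinity.
Its Jacobian is supersingular \cite[Proposition 4.3]{H92}.

The \emph{$a$-number} of $S_m$ is $a(m)=\dim_k\Hom(\alpha_2,\Jac(S_m)[2])$, where $\alpha_2$ is the Frobenius kernel of $\mathbb{G}_a$.
Friedlander, Garton, Malmskog, Pries, and Weir proved that $a(m)=q_0(q_0+1)(2q_0+1)/6$ \cite[Theorem 4.1]{FGMPW}.
They identify $a(m)$ with the dimension of $L((g-1)P_\infty)$ and count certain monomials in four functions $y,z,h_1,h_2$ which lie in this space.

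The main difficulty is to show that these monomials span.
In \cite{FGMPW} this is done by comparing dimensions.
One computes the genus, quotes a count of the semigroup $\langle q,q+q_0,q+2q_0,q+2q_0+1\rangle$ from \cite[Proposition 1.5]{HS}, puts the elements of the semigroup in normal form, and applies the Riemann--Roch theorem.
The later calculations of this dimension in \cite[Section 3]{BR} and \cite[Section 3]{ATV} also take the Weierstrass semigroup at $P_\infty$ as known.
Its gaps can be counted efficiently with telescopic semigroups \cite{KP} or Ap\'ery sets \cite[Section 5]{Tim}, but the result must still be matched with a separate computation of the genus.

In this paper we avoid the comparison by using $h_1$ as a coordinate in place of $z$.
The relevant products of $z,h_1,h_2$ are then monic polynomials in $h_1$ over $k[y]$, one in each degree $0,1,\ldots,q-1$, and so they span the coordinate ring over $k[y]$; see Proposition~\ref{basis}.
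Neither semigroups nor the Riemann--Roch dimension formula are needed, and the genus comes out as a by-product.
The formula for $a(m)$ is Theorem~\ref{main}.
Apart from basic facts about function fields \cite{Stich}, its proof quotes only the general description of the $a$-number in Section~\ref{Sanumber}; every property of $S_m$ that it uses is proved in Section~\ref{Sfunctions}.

The remaining ingredients are known.
The functions $h_1,h_2$ and their pole orders come from \cite[Proposition 1.3]{HS}.
The relations \eqref{relations}, the choice of monomials, the congruences separating their pole orders, and the final count all appear in \cite{FGMPW}.
Expansion in products of monic polynomials is a classical tool for curves with one place at infinity \cite{AM}, and monomial bases of the same shape occur in Miura's theory of telescopic curves, see \cite{Ayano}.

\section{The $a$-number in characteristic $2$}\label{Sanumber}

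Let $X$ be a smooth projective connected curve over $k$.
For a divisor $D$ on $X$, let $L(D)$ consist of $0$ and the functions $f$ with $\dv(f)+D\geq 0$, and write $\ell(D)=\dim_k L(D)$.
We use two standard facts about the Cartier operator $\car$.

\begin{enumerate}
\item The $a$-number of $\Jac(X)$ is $\dim_k\{\omega\in H^0(X,\Omega^1)\mid\car(\omega)=0\}$ \cite[5.2.8]{LO}.
\item If $y\in k(X)$ and $dy\neq0$, then each rational $1$-form equals $(f^2+h^2y)\,dy$ for unique $f,h\in k(X)$, and its image under $\car$ is $h\,dy$ \cite[Section 2.2.5]{TVN}.
\end{enumerate}

They have a well-known consequence, which is also the first step of the proof of \cite[Theorem 4.1]{FGMPW}.

\begin{lemma}\label{half}
If $dy\neq 0$ and $\dv(dy)=2D$, then the $a$-number of $\Jac(X)$ is $\ell(D)$.
\end{lemma}

\begin{proof}
The rational $1$-forms killed by $\car$ are the forms $f^2\,dy$, and such a form is regular exactly when $f\in L(D)$.
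The map $f\mapsto f^2\,dy$ is injective and Frobenius-semilinear, so it preserves dimension over the perfect field $k$.
\end{proof}

\section{Functions on the Suzuki curves}\label{Sfunctions}

This section determines the divisor of $dy$ and a basis for the functions which are regular away from infinity.

\subsection{The point at infinity}

Let $z$ be a root of \eqref{curve} in an algebraic closure of $k(y)$.
Define
\[
h_1=z^{2q_0}+y^{2q_0+1},\qquad h_2=z^2+yh_1,\qquad N=q+2q_0+1.
\]
Raising the first two definitions to the power $q_0$ gives
\begin{equation}\label{relations}
h_1^{q_0}=y^{q_0+1}+z,\qquad h_2^{q_0}=y^{q_0}z+h_1.
\end{equation}
Indeed, $h_1^{q_0}=z^q+y^{q+q_0}$, which is $y^{q_0+1}+z$ by \eqref{curve}, and then $h_2^{q_0}=z^{2q_0}+y^{q_0}(y^{q_0+1}+z)$.

The next proof uses a known integrality argument; compare \cite[Proposition 3.1]{Tim}.

\begin{lemma}\label{poles}
Equation \eqref{curve} is irreducible, and $y$ has a unique pole $P_\infty$ on $S_m$.
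The pole orders of $y,z,h_1,h_2$ at $P_\infty$ are $q$, $q+q_0$, $q+2q_0$, $N$, respectively.
\end{lemma}

\begin{proof}
Choose a place of $k(y,z)$ at which $y$ has a pole.
Write $\rho(f)$ for minus the valuation of $f$ there, and put $e=\rho(y)$.
Equation \eqref{curve} shows that $z$ has a pole and that $\rho(z)=e(q+q_0)/q$, so $e<\rho(z)<2e$.
Hence $y^{q_0+1}$ is the dominant term on the right of the first relation in \eqref{relations}, and
\[
\rho(h_1)=\frac{(q_0+1)e}{q_0}=\frac{e(q+2q_0)}{q}\leq 2e.
\]
Hence $y^{q_0}z$ is the dominant term on the right of the second, and
\[
\rho(h_2)=e+\frac{\rho(z)}{q_0}=\frac{eN}{q}.
\]
This is an integer and $N$ is odd, so $q$ divides $e$.
On the other hand, the pole divisor of $y$ has degree $[k(y,z):k(y)]\leq q$.
Thus this degree and $e$ both equal $q$, which proves all the assertions.
\end{proof}

From now on, $\rho$ denotes the pole order at $P_\infty$.
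The partial derivative of \eqref{curve} with respect to $z$ is $1$, so the affine curve \eqref{curve} is finite and \'etale over the $y$-line.
In particular it is smooth, and so it equals $S_m\setminus\{P_\infty\}$.
Therefore $R=k[y,z]$ is the ring of all functions regular away from $P_\infty$, and $dy$ has neither zeros nor poles away from $P_\infty$.

\begin{lemma}\label{dy}
The divisor of $dy$ is $2(q_0-1)N P_\infty$, and $S_m$ has genus $g=q_0(q-1)$.
\end{lemma}

\begin{proof}
By definition, $h_2=(z+y^{q_0+1})^2+yz^{2q_0}$, so $dh_2=z^{2q_0}\,dy$.
Since $\rho(h_2)=N$ is odd, $dh_2$ has a pole of order exactly $N+1$ at $P_\infty$.
Thus $dy$ vanishes there to order
\[
2q_0(q+q_0)-(N+1)=2(q_0q-q_0-1)=2(q_0-1)N.
\]
This number is the degree of $\dv(dy)$, which is $2g-2$.
\end{proof}

\subsection{A basis for the coordinate ring}

Consider the monomials
\begin{equation}\label{monomials}
y^iz^bh_1^ch_2^d,\qquad i\geq0,\quad 0\leq b\leq 1,\quad 0\leq c,d<q_0.
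\end{equation}

\begin{proposition}\label{basis}
For each integer $s\geq0$, the monomials \eqref{monomials} with pole order at most $s$ form a basis of $L(sP_\infty)$.
\end{proposition}

\begin{proof}
The monomials lie in $R$, and we first show that they span it.
In $k[y][T]$, the polynomials
\[
Z=T^{q_0}+y^{q_0+1}\qquad\text{and}\qquad H=Z^2+yT
\]
are monic of degrees $q_0$ and $2q_0$.
By \eqref{relations} and the definition of $h_2$, we have $z=Z(h_1)$ and $h_2=H(h_1)$, and $h_1$ is a root of $H^{q_0}+y^{q_0}Z+T$, which is monic of degree $q$.
So every element of $R$ is the value at $h_1$ of a polynomial in $k[y][T]$ of degree less than $q$.
Such a polynomial is a $k[y]$-linear combination of the products $Z^bT^cH^d$, with $b,c,d$ as in \eqref{monomials}, because these products are monic and their degrees $c+q_0b+2q_0d$ run through $0,1,\ldots,q-1$.
Setting $T=h_1$ shows that the monomials span $R$ over $k$.

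Next, Lemma~\ref{poles} gives
\[
\rho(y^iz^bh_1^ch_2^d)=d+q_0b+2q_0(c+d)+q(i+b+c+d).
\]
Reading this number modulo $q_0$, $2q_0$, and $q$ recovers $d$, $b$, and $c$ in turn, and then the number itself determines $i$.
So the monomials have distinct pole orders.
They are therefore linearly independent, and a linear combination of them lies in $L(sP_\infty)$ exactly when each of its terms does.
Since $L(sP_\infty)\subset R$, the result follows.
\end{proof}

\begin{example}\label{small}
For $m=1$, we have $z=h_1^2+y^3$ and $h_2=h_1^4+yh_1+y^6$.
The eight products $z^bh_1^ch_2^d$ are as follows.
\[
\begin{array}{|l|cccccccc|}
\hline
 & 1 & h_1 & z & zh_1 & h_2 & h_1h_2 & zh_2 & zh_1h_2\\
\hline
\text{degree in } h_1 & 0&1&2&3&4&5&6&7\\
\text{pole order} & 0&12&10&22&13&25&23&35\\
\hline
\end{array}
\]
As $\rho(y)=8$, a basis of $L(13P_\infty)$ is $\{1,y,z,h_1,h_2\}$.
\end{example}

\section{The $a$-number of $S_m$}

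\subsection{The closed formula}

It remains to count monomials, which we do by total degree, as in \cite[Section 3]{BR}.

\begin{theorem}\label{main}
For every $m\geq1$, the $a$-number $a(m)$ and the genus $g(m)$ of $S_m$ satisfy
\[
a(m)=\frac{q_0(q_0+1)(2q_0+1)}{6}
\qquad\text{and}\qquad
\frac16<\frac{a(m)}{g(m)}<\frac16+\frac1{2^{m+1}}.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{half} and~\ref{dy} and Proposition~\ref{basis}, $a(m)$ is the number of monomials \eqref{monomials} with pole order at most $(q_0-1)N$.
A monomial of total degree $n=i+b+c+d$ has pole order between $nq$ and $nN$.
Since $(q_0-1)N=q_0q-q_0-1<q_0q$, it is counted if and only if $n\leq q_0-1$.

For such $n$, the conditions $c,d<q_0$ hold automatically.
So in degree $n$ there are $\binom{n+2}{2}$ monomials with $b=0$ and $\binom{n+1}{2}$ with $b=1$, which makes $(n+1)^2$ in all.
Therefore
\[
a(m)=\sum_{n=0}^{q_0-1}(n+1)^2=\frac{q_0(q_0+1)(2q_0+1)}{6}.
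\]
Finally, $g(m)=q_0(2q_0^2-1)$ by Lemma~\ref{dy}, and $q_0\geq2$, so
\[
0<\frac{a(m)}{g(m)}-\frac16=\frac{3q_0+2}{12q_0^2-6}<\frac{4q_0}{8q_0^2}=\frac1{2^{m+1}}.\qedhere
\]
\end{proof}

\begin{remark}
For $m=1$, the kernel of $\car$ on $H^0(S_1,\Omega^1)$ has as a basis the five forms $f^2\,dy$ with $f\in\{1,y,z,h_1,h_2\}$, by Example~\ref{small}.
Since $g(1)=14$, this agrees with the rank $9$ found in \cite[Section 4.2]{FGMPW}.
\end{remark}

\subsection{A further question}

The authors of \cite{FGMPW} also ask for the Ekedahl--Oort type of $\Jac(S_m)[2]$, which is determined for $m=1$ and $m=2$ in \cite{MPW}.
This type records, among other things, the dimensions of the kernels of all powers of $\car$ on regular $1$-forms.
The argument above treats only the first power.

\begin{question}
Can the coordinates $y,h_1$ be used to find the dimension of the kernel of $\car^j$ on $H^0(S_m,\Omega^1)$ for $j\geq2$?
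\end{question}

\end{document}
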